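\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\title{Richardson varieties tilted along a Dynkin diagram}
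\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The tilted Richardson varieties of Gao--Gao--Gao are obtained by imposing a cyclically rotated Richardson condition on each step of a flag. We replace the rotation at each node of a Dynkin diagram by an arbitrary system of simple roots of a subgroup of maximal rank. Under a compatibility condition between adjacent nodes, we extend their stratification, dimension and closure theorems to all these varieties, in every Lie type. We also prove that the varieties are irreducible, normal and Cohen--Macaulay, with rational singularities and smooth strata. In simply-laced types the compatibility condition is necessary. Already in type $A$, the new family contains varieties that are not isomorphic to a Richardson variety in any complete finite or affine flag variety.
\end{abstract}
\maketitle
\tableofcontents

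\section{Introduction}\label{sec:intro}
Richardson varieties represent products of Schubert classes, and they can be described one Grassmannian at a time. A flag $F_\bullet\in\Fl_n$ lies in $\cR_{u,v}$ exactly when each $F_k$ lies in the Richardson variety of $\mathrm{Gr}(k,n)$ indexed by $u[k]=\{u(1),\dots,u(k)\}$ and $v[k]$. All of these conditions refer to the same linear order on the coordinates.

Gao--Gao--Gao \cite{GGG23} found that the order may be rotated by a different amount for each $k$. The resulting \emph{tilted Richardson varieties} correspond to the tilted Bruhat intervals of Brenti--Fomin--Postnikov \cite{BFP}. By \cite[Theorems 5.2, 5.14 and 5.22]{GGG23}, such a variety is stratified by subintervals, has dimension equal to the rank of the interval, and is the closure of its open stratum. Irreducibility was proved in \cite{GGG26}. He--Yu \cite{HY} then used affine Richardson varieties to construct abstract models for tilted Bruhat intervals in all Lie types, and conjectured a comparison with subvarieties of $G/B$.

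We ask how freely the conditions at different nodes can be chosen if these theorems are to remain true. Let $G$ be a simple group with root system $\Phi$ and Weyl group $W$. A \emph{tilt} assigns to each node $i$ of the Dynkin diagram the set $\Delta_i\subset\Phi$ of simple roots of a reductive subgroup containing the maximal torus. Imposing a Richardson condition for this subgroup in the $i$-th Grassmannian, for every $i$, gives a partial order $\preceq$ on $W$ and a subscheme $\cT_{u,v}\subseteq G/B$ for each $u\preceq v$. We call the tilt \emph{compatible} if
\begin{equation}\label{eqn:compatible}
\alpha-\beta\notin\Phi\qquad\text{whenever $\alpha\in\Delta_i$, $\beta\in\Delta_j$ and the nodes $i,j$ are adjacent.}
\end{equation}
Nothing is required of distant nodes. The varieties of \cite{GGG23} come from the compatible tilts of type $A$ in which every $\Delta_i$ is a base of the whole root system.

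\medskip
\textbf{Main result 1:} for every compatible tilt, in every Lie type:
\begin{enumerate}
\item $\cT_{u,v}=\bigsqcup_{[x,y]\subseteq[u,v]}\cT^\circ_{x,y}$, and the strata are nonempty and smooth (Theorems~\ref{thm:strat} and~\ref{thm:closure});
\item $\cT_{u,v}$ is reduced and irreducible, it is the closure of $\cT^\circ_{u,v}$, and its dimension is the rank of the graded poset $[u,v]$ (Theorem~\ref{thm:closure});
\item $\cT_{u,v}$ is normal and Cohen--Macaulay, with rational singularities (Theorem~\ref{thm:sing});
\item every open interval of $\preceq$ is a PL sphere (Theorem~\ref{thm:sphere}).
\end{enumerate}

\medskip
\textbf{Main result 2:} in types $A$, $D$ and $E$ the hypothesis is optimal. For every tilt violating \eqref{eqn:compatible}, some $\cT_{u,v}$ is reducible and has empty open part (Theorem~\ref{thm:sharp}).

\medskip
It is natural to ask whether Main result 1 could be deduced from an affine realization as in \cite{HY}. It cannot.

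\medskip
\textbf{Main result 3:} for a suitable compatible tilt of type $A$, some $\cT_{u,v}$ is not isomorphic, even as an abstract variety, to a Richardson variety in the complete finite or affine flag variety of any simple group (Theorem~\ref{thm:new}).

\medskip
The main new step is Lemma~\ref{lem:untilt}: once $u$ is maximal along a branch of the Dynkin diagram, the tilt at the foot of that branch can be removed. We reach this situation by a recursion on ascents, modelled on those of Deodhar \cite{Deo} and Knutson \cite{Knu}. The local structure theorem that we need extends one of Knutson--Woo--Yong \cite{KWY}.

Two limitations should be noted. We prove that \eqref{eqn:compatible} is necessary only in simply-laced types. Also, outside type $A$ we do not claim that all the models of \cite{HY} occur in our family.

Section~\ref{sec:prelim} collects background on Richardson varieties. Section~\ref{sec:comb} studies tilts, and Section~\ref{sec:def} defines the varieties and proves Main result 2. Main results 1 and 3 are proved in Sections~\ref{sec:geom} and~\ref{sec:affine}.

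\section{Preliminaries}\label{sec:prelim}
We work over $\CC$. Intersections and fiber products are scheme-theoretic.

\subsection{Root systems and flag varieties}
Let $G$ be simple and simply connected of rank at least two, with maximal torus $T$ and opposite Borel subgroups $B,B^-$. Denote the simple roots and fundamental weights by $\alpha_i$ and $\omega_i$, for $i\in I$. We regard the Dynkin diagram as a tree on $I$, and its edges as two-element subsets of $I$. The support $\supp\gamma\subseteq I$ of a root $\gamma$ is connected.

For $J\subseteq I$ put $\omega_J=\sum_{i\in J}\omega_i$, and let $\cF_J$ be the closed $G$-orbit in $\PP(V(\omega_J))$. Write $\cF=\cF_I=G/B$, and write $\pi_J(F)=F_J$ for the image in $\cF_J$ of $F\in\cF$. We identify $W$ with the set of $T$-fixed points of $\cF$. Let $\Sigma_J$ be the set of positive roots whose support meets $J$. The chart $U_J(w)=wB^-w^{-1}\cdot w_J$ is an affine space with weights $-w\Sigma_J$. We abbreviate $U(w)=U_I(w)$, so that $U(w)=\bigcap_i\pi_i^{-1}U_i(w)$.

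The fibers of $\cF\to\cF_j$ are products of flag varieties, one for each component of $I\setminus\{j\}$. If $S$ is such a component, it follows that
\begin{equation}\label{eqn:cut}
\cF=\cF_{I\setminus S}\times_{\cF_j}\cF_{S\cup\{j\}}.
\end{equation}
For the same reason, building the tree one edge $e$ at a time gives
\begin{equation}\label{eqn:tree}
\cF=\Big\{(F_e)\in\prod_e\cF_e:\ F_e\text{ and }F_{e'}\text{ have the same image in }\cF_i\text{ for }i\in e\cap e'\Big\}.
\end{equation}

\subsection{Richardson varieties for subgroups of maximal rank}
Following Dynkin \cite{Dyn}, a \emph{$\pi$-system} is a linearly independent set $\Gamma\subset\Phi$ in which no difference of two elements is a root. It is the set of simple roots of a connected reductive subgroup $L_\Gamma\supseteq T$. We write $\Phi_\Gamma=\Phi_\Gamma^+\sqcup\Phi_\Gamma^-$, $W_\Gamma$ and $B^\pm_\Gamma$ for its roots, Weyl group and Borel subgroups. A set $S\subseteq I$ is identified with the $\pi$-system $\{\alpha_i:i\in S\}$.

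Each orbit $L_\Gamma u_J$ is a flag variety of $L_\Gamma$. Write $u_J\le_\Gamma v_J$ if $u_J\in\overline{B^+_\Gamma v_J}$, and in this case put
\[
\cR^\Gamma_J(u,v)=\overline{B^-_\Gamma u_J}\cap\overline{B^+_\Gamma v_J},\qquad
K^\Gamma_J(u,v)=\cR^\Gamma_J(u,v)\cap U_J(u)=B^-_\Gamma u_J\cap\overline{B^+_\Gamma v_J}.
\]
We use the following classical facts.
\begin{itemize}
\item[(R1)] $\cR^\Gamma_J(u,v)$ is irreducible and normal of dimension $\dim B^-_\Gamma u_J-\dim B^-_\Gamma v_J$. Its open subset $B^-_\Gamma u_J\cap B^+_\Gamma v_J$, which is its intersection with $U_J(u)\cap U_J(v)$, is nonempty \cite{Ric,Bri}.
\item[(R2)] Every intersection of Schubert and opposite Schubert varieties in a flag variety is reduced \cite[Section 2.3]{BK}.
\item[(R3)] If $N$ is generated by the root subgroups for $\Phi_\Gamma^+\cap(-u\Sigma_J)$, then the action map $N\times K^\Gamma_J(u,v)\to\overline{B^+_\Gamma v_J}\cap U_J(u)$ is an isomorphism \cite[Lemma A4]{KL}.
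\end{itemize}

\begin{lemma}\label{lem:levi}
Let $\Delta\subseteq\Gamma$ be $\pi$-systems, and let $\lambda$ be a cocharacter that is zero on $\Delta$ and positive on $\Gamma\setminus\Delta$. The relation $u_J\le_\Delta v_J$ implies $u_J\le_\Gamma v_J$. If $u_J\le_\Gamma v_J$, the following are equivalent:
\begin{enumerate}
\item $u_J\le_\Delta v_J$;
\item $u\omega_J-v\omega_J$ lies in the span of $\Delta$;
\item $\lambda$ acts trivially on $\cR^\Gamma_J(u,v)$.
\end{enumerate}
When they hold, $\cR^\Delta_J(u,v)=\cR^\Gamma_J(u,v)$, and $\le_\Delta$ and $\le_\Gamma$ define the same poset $[u_J,v_J]$.
\end{lemma}
\begin{proof}
The first assertion and $(1)\Rightarrow(2)$ are clear. The variety $\cR^\Gamma_J(u,v)$ lies in the span of the weight spaces of $V(\omega_J)$ with weights in $(u\omega_J-\mathbb N\Gamma)\cap(v\omega_J+\mathbb N\Gamma)$. This gives $(2)\Rightarrow(3)$.

For $b\in B^+_\Gamma$, the limit $\bar b=\lim_{t\to0}\lambda(t)b\lambda(t)^{-1}$ exists and lies in $B^+_\Delta$. A $\lambda$-fixed point $by_J$ therefore equals $\bar by_J$, and the same argument applies to $B^-_\Gamma$. So under (3), each stratum $B^-_\Gamma x_J\cap B^+_\Gamma y_J$ of $\cR^\Gamma_J(u,v)$ equals $B^-_\Delta x_J\cap B^+_\Delta y_J$. It is nonempty, so $x_J\le_\Delta y_J$. This proves (1) and the equality of posets. Taking the closure of the open stratum gives the equality of varieties.
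\end{proof}

\begin{lemma}\label{lem:nodes}
We have $u_J\le_\Gamma v_J$ if and only if $u_i\le_\Gamma v_i$ for all $i\in J$. In this case $\cR^\Gamma_J(u,v)=\cF_J\cap\prod_{i\in J}\cR^\Gamma_i(u,v)$ inside $\prod_{i\in J}\cF_i$.
\end{lemma}
\begin{proof}
We first show that $Z=\cF_J\cap\prod_{i\in J}L_\Gamma u_i$ equals $L_\Gamma u_J$. Let $w_J\in Z$ be a fixed point, and let $h\in W_\Gamma$ carry the positive system $\Phi_\Gamma\cap u\Phi^+$ to $\Phi_\Gamma\cap w\Phi^+$. For $i\in J$, the weights $hu\omega_i$ and $w\omega_i$ are $W_\Gamma$-conjugate and dominant for the second system, so they are equal. Thus $w_J\in L_\Gamma u_J$. All weights of the tangent space of $Z$ at $w_J$ lie in $\Phi_\Gamma$, so this is also the tangent space of the smooth subvariety $L_\Gamma u_J\subseteq Z$. Hence the two agree near every fixed point. The locus where they differ is closed and $T$-stable, so it is empty.

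Deodhar's criterion \cite[Theorem 2.6.1]{BB} says that Bruhat order modulo an intersection of standard parabolic subgroups can be tested modulo each of them. Applied to $W_\Gamma$, it gives the first assertion, and the second on the level of sets. The right-hand side is reduced by (R2) for $L_\Gamma u_J$.
\end{proof}

\section{Combinatorics of tilts}\label{sec:comb}
\subsection{Tilts and their orders}
\begin{defin}
A \emph{tilt} is a family $\bD=(\Delta_i)_{i\in I}$ of $\pi$-systems. It defines a partial order on $W$ by
\[
u\preceq v\iff u_i\le_{\Delta_i}v_i\text{ for all }i\in I,
\]
whose intervals are denoted $[u,v]$. The tilt is \emph{compatible} if it satisfies \eqref{eqn:compatible}. It is \emph{flat} if $\Delta_i\cup\Delta_j$ is a $\pi$-system for every edge $\{i,j\}$.
\end{defin}

\begin{ex}\label{ex:typeA}
In type $A_{n-1}$, a $\pi$-system is a partition of $[n]$ into linearly ordered blocks: it consists of the roots $e_a-e_b$ with $b$ the successor of $a$. The order $\le_{\Delta_k}$ on $k$-subsets is the Gale order in each block. Compatibility says that no element has two different successors, or two different predecessors, in $\Delta_k$ and $\Delta_{k+1}$.

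Two systems with one block each are compatible exactly when they differ by a rotation. If every $\Delta_k$ is a rotation of $12\cdots n$, the intervals of $\preceq$ are tilted Bruhat intervals, and all tilted Bruhat intervals arise in this way \cite[Lemma 3.7 and Theorem 3.9]{GGG23}. In general one may cut an order into any number of blocks, and reassemble them arbitrarily at the next step.
\end{ex}

\subsection{Reduction to flat tilts}
If $u\preceq v$, then $u\omega_i-v\omega_i$ is a nonnegative combination of $\Delta_i$. By Lemma~\ref{lem:levi}, deleting the roots with coefficient zero changes neither $[u,v]$ nor $\cR_i^{\Delta_i}(u,v)$. The next result generalizes the existence of flat sequences in \cite[Lemmas 5.1 and 5.10]{GGG23}.

\begin{prop}\label{prop:flat}
Let $\bD$ be compatible and $u\preceq v$. Suppose that, for each $i$, every element of $\Delta_i$ occurs in $u\omega_i-v\omega_i$. Then $\bD$ is flat.
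\end{prop}
\begin{proof}
Suppose that $\Delta_i\cup\Delta_j$ is linearly dependent for an edge $\{i,j\}$. Distinct elements of this set have nonpositive inner product. So it has an indecomposable subset $C$, orthogonal to the remaining elements, whose linear relations are the multiples of one relation with all coefficients positive \cite[V, \S3]{Bou}. In particular, a vector has at most one \emph{reduced} expression, meaning a nonnegative combination of $C$ with some coefficient zero. Choose $\alpha\in C\setminus\Delta_j$ and $\beta\in C\setminus\Delta_i$.

\smallskip\noindent\textbf{Step 1: two adjacent fundamental weights.}
Let $V$ be the real span of $C$, let $W_C$ be generated by the reflections in $C$, and let $\Psi=W_CC$. This is an irreducible root system. Let $\psi_s$ and $\varpi_s$ be its simple roots and fundamental weights for the positive system $\Psi\cap u\Phi^+$, and let $k\in W_C$ carry this system to $\Psi\cap v\Phi^+$. The orthogonal projections $\mu,\nu\in V$ of $u\omega_i,u\omega_j$ are dominant. The projection of $v\omega_i$ is $W_C$-conjugate to $\mu$ and dominant for $\Psi\cap v\Phi^+$, so it is $k\mu$. Likewise $v\omega_j$ projects to $k\nu$.

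Since $u_i\le_{\Delta_i}v_i$, there are elements $1=g_0,g_1,\dots,g_r=g$ of $W_{C\cap\Delta_i}$ with $g\mu=k\mu$ and $g_{l+1}=s_{\gamma_l}g_l$, where $\gamma_l\in\Phi^+_{C\cap\Delta_i}$ and $(g_l\mu,\gamma_l)>0$. Then $g_l^{-1}\gamma_l$ is positive in $\Psi$, so $(g_l\varpi_s,\gamma_l)\ge0$ for all $s$. Consequently, if $\varpi_s$ occurs in $\mu$, then $k\varpi_s=g\varpi_s$, and $\varpi_s-k\varpi_s$ is a nonnegative combination of $C\cap\Delta_i$. The same holds for $\nu$ and $\Delta_j$, with an element $h\in W_{C\cap\Delta_j}$ in place of $g$.

By hypothesis $\alpha$ occurs in $\mu-k\mu$. So for some $\varpi_s$ occurring in $\mu$, the reduced expression of $\varpi_s-k\varpi_s$ involves $\alpha$ and not $\beta$. This $\varpi_s$ cannot occur in $\nu$. Symmetrically, some $\varpi_t$ occurs in $\nu$ and not in $\mu$, and $\varpi_t-k\varpi_t$ involves $\beta$ and not $\alpha$. The support of the positive root $u^{-1}\psi_s$ contains $i$ and not $j$, while that of $u^{-1}\psi_t$ contains $j$ and not $i$. Since $I$ is a tree, $(\psi_s,\psi_t)<0$. Removing the edge $\{s,t\}$ divides the Dynkin diagram of $\Psi$ into parts $D\ni s$ and $D'\ni t$.

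\smallskip\noindent\textbf{Step 2: an alcove.}
A simplex in $V$ with inward normals $C$ has dihedral angles of the form $\pi/m$. So it is an alcove for an affine reflection group $\widetilde W$ with linear part $W_C$. Put the origin at a special point. The translations in $\widetilde W$ form a lattice with a basis of multiples of the simple roots of $\Psi$ \cite[VI, \S2]{Bou}. For a set $E$ of nodes of $\Psi$, let $\widetilde W_E$ be generated by the corresponding reflections and translations, and let $V_E$ be the span of the corresponding simple roots. The stabilizers of the functions $(\varpi_s,\cdot)$ and $(\varpi_t,\cdot)$ are $\widetilde W_{D\setminus s}\times\widetilde W_{D'}$ and $\widetilde W_D\times\widetilde W_{D'\setminus t}$.

Let $p$ and $q$ be the vertices opposite the walls normal to $\beta$ and $\alpha$ respectively, and put $\eta=q-p$. Then $(\alpha,\eta)>0>(\beta,\eta)$, and $\eta$ is orthogonal to the rest of $C$. Lift $g$ and $h$ to elements $\tilde g,\tilde h\in\widetilde W$ fixing $p$ and $q$ respectively. Adjusting by translations along $\psi_s$ and $\psi_t$, choose a lift $\tilde k$ of $k$ such that $\tilde k^{-1}\tilde g$ preserves $(\varpi_s,\cdot)$ and $\tilde k^{-1}\tilde h$ preserves $(\varpi_t,\cdot)$. Then
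\[
\tilde k^{-1}p=p+a+a',\qquad \tilde k^{-1}q=q+b+b',
\]
with $a\in V_{D\setminus s}$, $a'\in V_{D'}$, $b\in V_D$ and $b'\in V_{D'\setminus t}$. Moreover $p+a,\,p+a'\in\widetilde Wp$ and $q+b,\,q+b'\in\widetilde Wq$.

Put $x=b-a\in V_D$ and $x'=b'-a'\in V_{D'}$, so that $\eta+x+x'=k^{-1}\eta$. We have
\[
(\varpi_s,x)=(k\varpi_s-\varpi_s,\eta)<0,\qquad(\varpi_t,x')=(k\varpi_t-\varpi_t,\eta)>0.
\]
Only $\psi_s$ and $\psi_t$ contribute to $(x,x')$, so $(x,x')>0$. Therefore
\[
|\eta+x|^2+|\eta+x'|^2=|\eta|^2+|k^{-1}\eta|^2-2(x,x')<2|\eta|^2.
\]
But $\eta+x$ and $\eta+x'$ both lie in $\widetilde Wq-\widetilde Wp$, and two points of one closed alcove minimize the distance between their orbits. This is a contradiction.
\end{proof}

\subsection{Frames and the length function}
Root the tree $I$ at a node $i_0$. Let $p(i)$ be the parent of $i$, with $p(i_0)=i_0$. For $\gamma\in\Phi^+$, let $t(\gamma)$ be the node of $\supp\gamma$ nearest to $i_0$.

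\begin{defin}
A \emph{frame} is an arbitrary family $(\Gamma_i)_{i\in I}$ of $\pi$-systems. Its tilt is given by $\Delta_i=\Gamma_i\cap\bigcap_{p(c)=i}\Gamma_c$. We put
\[
\Asc(w)=\{w\gamma:\ \gamma\in\Phi^+,\ w\gamma\in\Phi^+_{\Gamma_{t(\gamma)}}\},\qquad \ell(u,v)=|\Asc(u)|-|\Asc(v)|.
\]
\end{defin}

The tilt of a frame is flat, since $\Delta_i\cup\Delta_{p(i)}\subseteq\Gamma_i$. Conversely, a flat tilt is contained, node by node, in the tilt of the frame $\Gamma_i=\Delta_i\cup\Delta_{p(i)}$. We will see that $\ell(u,v)$ is the rank of $[u,v]$, so it does not depend on these choices.

\section{Richardson varieties of a tilt}\label{sec:def}
\subsection{The definition}
\begin{defin}
For a tilt $\bD$ and $u\preceq v$, define
\[
\cT_{u,v}=\bigcap_{i\in I}\pi_i^{-1}\big(\cR_i^{\Delta_i}(u,v)\big),\qquad \cT^\circ_{u,v}=\cT_{u,v}\cap U(u)\cap U(v).
\]
We also use the affine charts $K_{u,v}=\cT_{u,v}\cap U(u)$ and $K^-_{u,v}=\cT_{u,v}\cap U(v)$.
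\end{defin}

The fixed points of $\cT_{u,v}$ are the elements of $[u,v]$. For the rotations in Example~\ref{ex:typeA} we recover the tilted Richardson varieties, by \cite[Theorem 4.6]{GGG23}. Replacing $\bD$ by $-\bD$ reverses the order, leaves the varieties unchanged, and exchanges the two kinds of chart.

By Proposition~\ref{prop:flat} and Lemma~\ref{lem:levi}, given a compatible tilt and $u\preceq v$, \emph{we may assume that the tilt comes from a frame}. Doing so changes neither the poset $[u,v]$ nor the schemes $\cT_{x,y}$ for $[x,y]\subseteq[u,v]$.

\begin{ex}
In $\Fl_6$, take $\Delta_1=\Delta_2=123456$, $\Delta_3=12|34|56$ and $\Delta_4=\Delta_5=563412$. These systems do not lie in a common cyclic order. With $i_0=1$, they come from the frame $\Gamma_1=\Gamma_2=\Gamma_3=123456$, $\Gamma_4=\Gamma_5=563412$. For $u=135642$ and $v=642135$ we get $\ell(u,v)=12-3=9$. Here $\cT_{u,v}$ is the $9$-dimensional variety of flags in which $F_3$ meets each of $\langle e_1,e_2\rangle$, $\langle e_3,e_4\rangle$ and $\langle e_5,e_6\rangle$ in a line.
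\end{ex}

\subsection{Necessity of compatibility}
\begin{theorem}\label{thm:sharp}
Suppose that $G$ is simply laced and $\bD$ is not compatible. Then there are $u\prec v$ such that $[u,v]$ is a chain with three elements, $\cT_{u,v}$ is a union of two lines meeting in a point, and $\cT^\circ_{u,v}=\emptyset$.
\end{theorem}
\begin{proof}
Let $i,j$ be adjacent, with $\alpha\in\Delta_i$, $\beta\in\Delta_j$ and $\beta-\alpha\in\Phi$. The pair $(\alpha,\beta-\alpha)$ is a base for the roots in its span, so it is $W$-conjugate to a pair $(\alpha_a,\alpha_b)$ of adjacent simple roots. The element $s_as_bs_a$ carries this pair to $(-\alpha_b,-\alpha_a)$. If $c\ne a$ is adjacent to $b$, then $s_as_bs_c$ carries it to $(\alpha_b,\alpha_c)$. So all such pairs are conjugate up to a common sign. After replacing $\bD$ by $-\bD$ if necessary, there is $u\in W$ with $u\alpha_i=\alpha$ and $u(\alpha_i+\alpha_j)=\beta$.

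Put $v=us_is_j$. Then $v_i=s_\alpha u_i$ covers $u_i$ in $\le_{\Delta_i}$, and $v_j=s_\beta u_j$ covers $u_j$ in $\le_{\Delta_j}$. At all other nodes $v_k=u_k$. Thus $u\prec v$, and $\cT_{u,v}$ lies in a copy of $\Fl_3$ in which $u=123$ and $v=231$. There it is defined by $F_1\subset\langle e_1,e_2\rangle$ and $e_2\in F_2$. These conditions force $F_2=\langle e_1,e_2\rangle$ or $F_1=\langle e_2\rangle$, and the assertions follow.
\end{proof}

\section{Geometric properties}\label{sec:geom}
In this section $\bD$ is compatible and $u\preceq v$. As explained above, we assume that $\bD$ comes from a frame.

\subsection{Stratification}
\begin{lemma}\label{lem:strat}
Let $\bD$ be any flat tilt. Suppose that $F\in\cF$ and that each $F_i$ lies in the $L_{\Delta_i}$-orbit of a $T$-fixed point. Then $F\in\cT^\circ_{x,y}$ for a unique pair $x\preceq y$.
\end{lemma}
\begin{proof}
There are unique fixed points $x^i\le_{\Delta_i}y^i$ of $\cF_i$ with $F_i\in B^-_{\Delta_i}x^i\cap B^+_{\Delta_i}y^i$. For an edge $e=\{i,j\}$, choose a cocharacter $\lambda$ that is positive on the independent set $\Delta_i\cup\Delta_j$. The limits of $\lambda(t)F_e$ at $\infty$ and $0$ are $(x^i,x^j)$ and $(y^i,y^j)$, so these pairs lie in $\cF_e$. By \eqref{eqn:tree}, there are unique $x,y\in W$ with $x_i=x^i$ and $y_i=y^i$ for all $i$.
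\end{proof}

\begin{theorem}\label{thm:strat}
$\cT_{u,v}=\bigsqcup_{[x,y]\subseteq[u,v]}\cT^\circ_{x,y}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:strat} applies to every point of $\cT_{u,v}$. For $F\in\cT^\circ_{x,y}$, we have $F_i\in\cR_i^{\Delta_i}(u,v)$ if and only if $u_i\le_{\Delta_i}x_i$ and $y_i\le_{\Delta_i}v_i$.
\end{proof}

\subsection{Two reductions along a branch}\label{sub:branch}
A \emph{branch} is a set $S$ consisting of a node and all its descendants. Fix a branch on which the frame has a constant value $\Gamma$. Let $j$ be the parent of its top node, and put $J=S\cup\{j\}$. If $S=I$, we instead take $J=I$ and read $\cF_j$ as a point.

We have $\Delta_i=\Gamma$ for $i\in S$, and $\Delta_j\subseteq\Gamma\cap\Gamma_j$. By Lemmas~\ref{lem:levi} and~\ref{lem:nodes}, $x\preceq y$ holds if and only if $x_J\le_\Gamma y_J$ and $x_i\le_{\Delta_i}y_i$ for $i\notin S$. In that case \eqref{eqn:cut} gives
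\begin{equation}\label{eqn:split}
\cT_{x,y}=Z_{x,y}\times_{\cF_j}\cR^\Gamma_J(x,y),
\end{equation}
where $Z_{x,y}\subseteq\cF_{I\setminus S}$ is defined by the conditions at the nodes outside $S$. It depends only on $xW_S$ and $yW_S$.

For $i\notin S$, the group $W_S$ permutes the positive roots with $t(\gamma)=i$. Hence $\Asc(w)$ is the disjoint union of a set depending only on $wW_S$ and the set
\[
\Asc_S(w)=w\Phi_S^+\cap\Phi^+_\Gamma.
\]
Since $\Sigma_J=\Sigma_j\sqcup\Phi_S^+$, we have $|\Asc_S(w)|=\dim B^-_\Gamma w_J-\dim B^-_\Gamma w_j$. So, for $x\preceq y$,
\begin{equation}\label{eqn:ascS}
|\Asc_S(x)|-|\Asc_S(y)|=\dim\cR^\Gamma_J(x,y)-\dim\cR^\Gamma_j(x,y).
\end{equation}

\begin{lemma}\label{lem:untilt}
Suppose that $S\ne I$ and $\Asc_S(u)=\emptyset$. Form a new frame by replacing $\Gamma$ with $\Gamma_j$ on $S$, and mark its objects by primes. There are $u'\preceq'v'$ and a $T$-equivariant isomorphism $\cT_{u,v}\cong\cT'_{u',v'}$ that induces a poset isomorphism $[u,v]\cong[u',v']'$ and identifies the charts at the endpoints. Moreover $\Asc'(u')=\Asc(u)$ and $\ell'(u',v')=\ell(u,v)$.
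\end{lemma}
\begin{proof}
Put $\Delta=\Delta_j$, and take $\lambda$ as in Lemma~\ref{lem:levi} for $\Delta\subseteq\Gamma$. Since $\Asc_S(u)=\emptyset$, the projection $B^-_\Gamma u_J\to B^-_\Gamma u_j$ is an isomorphism. It embeds $K^\Gamma_J(u,v)$ in $\cR^\Gamma_j(u,v)$, on which $\lambda$ acts trivially. So $\lambda$ acts trivially on the closure $\cR^\Gamma_J(u,v)$, and Lemma~\ref{lem:levi} gives $\cR^\Gamma_J(u,v)=\cR^\Delta_J(u,v)$.

Choose a positive system of $\Phi$ containing $\Gamma_j$, and let $u'\in uW_S$ be the element for which $u'\Phi_S^+$ is negative in this system. Then $u'\Sigma_j=u\Sigma_j$ and
\[
\Phi_\Delta\cap u'\Phi_S^+=\Phi^-_\Delta\cap u\Phi_S=\Phi_\Delta\cap u\Phi_S^+.
\]
Thus $u_J$ and $u'_J$ have the same stabilizer in $L_\Delta$. We obtain an $L_\Delta$-equivariant isomorphism $\iota:L_\Delta u_J\to L_\Delta u'_J$ over $\cF_j$. Let $v'\in vW_S$ be defined by $v'_J=\iota(v_J)$. Then $\iota$ carries $\cR^\Delta_J(u,v)$, with its strata, to $\cR^\Delta_J(u',v')=\cR^{\Gamma_j}_J(u',v')$.

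Outside $S$, the only change in the tilt is that $\Delta_j$ may grow, so $Z'_{u',v'}=Z_{u,v}$. Now \eqref{eqn:split} gives the isomorphism. The last assertions follow from $\Asc'_S(u')=\emptyset$ and \eqref{eqn:ascS}.
\end{proof}

Now suppose that $\Asc_S(u)\ne\emptyset$. In the root system $u^{-1}\Phi_\Gamma$, with positive roots those in $\Phi^+$, the roots lying in $\Phi_S$ form a standard parabolic subsystem. So $u^{-1}\Phi_\Gamma$ has a simple root $\gamma\in\Phi_S^+$ with $u\gamma\in\Phi^+_\Gamma$. This root is orthogonal to $\Phi_{I\setminus J}$. Enlarging the stabilizer of $u_J$ by the corresponding reflection therefore gives an $L_\Gamma$-equivariant $\PP^1$-bundle $q$ with total space $L_\Gamma u_J$. The projection to $\cF_j$ factors through $q$.

For $w_J\in L_\Gamma u_J$ put $w^*=ws_\gamma\in wW_S$. The two fixed points in the fiber through $w_J$ are $w_J$ and $w_J^*$. Call $w$ \emph{lower} if $w_J<_\Gamma w^*_J$; in that case $w\prec w^*$ and $\ell(w,w^*)=1$. The element $u$ is lower, and $\Asc(u^*)=\Asc(u)\setminus\{u\gamma\}$. For lower $x$ and $y$, the lifting property of Bruhat order \cite[Proposition 2.2.7]{BB} gives
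\begin{equation}\label{eqn:lift}
x\preceq y\iff x\preceq y^*\iff x^*\preceq y^*.
\end{equation}

Let $y\succeq u$ be lower, and put $R_0=\CC[K^\Gamma_J(u^*,y^*)]$. A $T$-stable unipotent subgroup of $B^-_\Gamma$ acts simply transitively on the cell $B^-_\Gamma q(u_J)$. This identifies the preimage of the cell with $\PP^1\times B^-_\Gamma u^*_J$. Take a coordinate $z$ on $\PP^1$ with $u_J$ at $0$ and $u_J^*$ at $\infty$. The section $z=\infty$ is $B^-_\Gamma u_J^*$, and its complement is $B^-_\Gamma u_J$. Since $\overline{B^+_\Gamma y^*_J}$ is a union of fibers,
\[
K^\Gamma_J(u,y^*)=\Spec R_0[z].
\]
Over the cell $B^+_\Gamma q(y_J)$, the variety $\overline{B^+_\Gamma y_J}$ is the section $B^+_\Gamma y_J$ of $q$, with complement $B^+_\Gamma y^*_J$. This section is the graph of a morphism $\zeta:Y_0\to\PP^1$, where $Y_0\subseteq\Spec R_0$ is the dense open set lying over that cell.

\begin{lemma}\label{lem:linear}
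Let $\fa_0\subseteq R_0$ be the ideal of $B^-_\Gamma u_J^*\cap\overline{B^+_\Gamma y_J}$. Then $\zeta$ is a rational function with $\zeta\fa_0\subseteq R_0$, and the ideal of $K^\Gamma_J(u,y)$ in $R_0[z]$ is $(z-\zeta)\fa_0[z]$.
\end{lemma}
\begin{proof}
The intersection $D$ of $\overline{B^+_\Gamma y_J}$ with $\PP^1\times\Spec R_0$ is open in $\cR^\Gamma_J(u,y)$, hence integral. So it is the closure of the graph of $\zeta$. It contains $u_J$, so $\zeta$ is not identically $\infty$. The ideal $\fa_0$ defines $D\cap\{z=\infty\}$, and by (R1) and (R2) it is a prime of height one or the unit ideal.

Since $R_0$ is normal, $\zeta$ extends to a morphism to $\PP^1$ in codimension one. So $\fa_0$ agrees in codimension one with the ideal of denominators of $\zeta$. Both ideals are divisorial, so they are equal. Finally, the leading coefficient of a polynomial vanishing at $z=\zeta$ vanishes on $D\cap\{z=\infty\}$, and hence lies in $\fa_0$. Induction on the degree shows that the polynomial lies in $(z-\zeta)\fa_0[z]$.
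\end{proof}

\subsection{Dimension and closure}
A cocharacter $\chi$ grades the ring $\CC[K_{u,v}]$. Our convention is that the coordinate along a tangent weight $-\beta$ has degree $\langle\chi,\beta\rangle$.

\begin{prop}\label{prop:cone}
Let $\chi$ be a cocharacter that is positive on $\Asc(u)$. Then:
\begin{enumerate}
\item $K_{u,v}$ is integral and Cohen--Macaulay of dimension $\ell(u,v)$;
\item $\cT^\circ_{u,v}$ is nonempty and smooth;
\item $\CC[K_{u,v}]$ is generated in positive degrees, and if $u\neq v$, its Hilbert series $H_{u,v}$ is a rational function of negative degree.
\end{enumerate}
\end{prop}
\begin{proof}
We induct first on the number of nodes with $\Gamma_i\ne\Gamma_{p(i)}$, and then on $|\Asc(u)|$. Let $S$ be the branch at such a node farthest from $i_0$, or let $S=I$ if there is none. The frame is constant on $S$.

\smallskip\noindent\textbf{Case I:} $\Asc_S(u)=\emptyset$. If $S=I$, then $B^-_\Gamma u$ is a point, so $u=v$ and the statements are trivial. Otherwise we apply Lemma~\ref{lem:untilt} and the first induction.

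\smallskip\noindent\textbf{Case II:} $\Asc_S(u)\ne\emptyset$. Let $y$ be the lower of $v$ and $v^*$. By \eqref{eqn:lift}, $u\preceq y$ and $u^*\preceq y^*$. We treat both pairs $(u,y)$ and $(u,y^*)$. By induction the proposition holds for $(u^*,y^*)$, and also for $(u^*,y)$ if $u^*\preceq y$. If $u^*\not\preceq y$, we take the schemes indexed by $(u^*,y)$ to be empty and put $H_{u^*,y}=0$.

Let $R=\CC[K_{u^*,y^*}]$, a Cohen--Macaulay domain of dimension $l=\ell(u,y)$. By \eqref{eqn:split}, there is a map $R_0\to R$, we have $K_{u,y^*}=\Spec R[z]$, and $\fa=\fa_0R$ is the ideal of $K_{u^*,y}$. The variable $z$ has degree $d=\langle\chi,u\gamma\rangle>0$. This proves (1) and (3) for $(u,y^*)$.

Next we prove (2). Let $Y\subseteq\Spec R$ be the open set where $F_J\in Y_0$ and $F_i\in U_i(y)$ for all $i\notin S$. Pull $\zeta$ back to $\zeta_Y:Y\to\PP^1$. By construction,
\[
\zeta_Y^{-1}(\infty)=\cT^\circ_{u^*,y},\qquad\zeta_Y^{-1}(\Aff^1)=\cT^\circ_{u^*,y^*}.
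\]
So $Y$ is nonempty and has a smooth, possibly empty, Cartier divisor with smooth complement. Hence $Y$ is smooth. Inside $\Aff^1\times Y$, the graph $z=\zeta_Y$ is
\[
K_{u,y}\cap(\Aff^1\times Y)=\cT^\circ_{u,y}\cong\cT^\circ_{u^*,y^*},
\]
and its complement is $\cT^\circ_{u,y^*}$. This proves (2) for both pairs.

It remains to prove (1) and (3) for $(u,y)$. Either $\fa=R$, or $R/\fa$ is a Cohen--Macaulay domain of dimension $l-1$. In both cases $\fa$ is a nonzero maximal Cohen--Macaulay $R$-module. By Lemma~\ref{lem:linear} and \eqref{eqn:split}, the ideal $\mathfrak b$ of $K_{u,y}$ in $R[z]$ is generated by the images of the elements $az-a\zeta$, for $a\in\fa_0$. The identities $a\cdot(a'\zeta)=a'\cdot(a\zeta)$ persist in the domain $R$. So there is $\zeta'$ in the fraction field of $R$ with
\[
\mathfrak b=(z-\zeta')\fa[z]\cong\fa[z](-d).
\]
The depth lemma shows that $R[z]/\mathfrak b$ has depth at least $l$ at every closed point. Its dimension is at most $l$, so $K_{u,y}$ is Cohen--Macaulay of pure dimension $l$.

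The projection $K_{u,y}\to\Spec R$ is an isomorphism over the complement of $K_{u^*,y}$. The rest of $K_{u,y}$ is a closed subset of $\Aff^1\times K_{u^*,y}$ that misses the dense subset $\Aff^1\times\cT^\circ_{u^*,y}$, so it has dimension less than $l$. Thus $K_{u,y}$ is irreducible and generically reduced. Being Cohen--Macaulay, it is integral. Finally,
\[
H_{u,y}=\frac{H_{u^*,y^*}-t^d(H_{u^*,y^*}-H_{u^*,y})}{1-t^d}=H_{u^*,y^*}+\frac{t^d}{1-t^d}H_{u^*,y}.
\]
If $u\ne y$, then $u^*\ne y^*$. Also $u^*\ne y$, because $y$ is lower. So each nonzero summand has negative degree, which proves (3).
\end{proof}

Such a cocharacter $\chi$ always exists, because $\Asc(u)\subseteq u\Phi^+$. Applying the proposition to $-\bD$ gives the same conclusions for $K^-_{u,v}$. Its dimension is again $\ell(u,v)$, since it contains $\cT^\circ_{u,v}$ as a dense open subset.

\begin{theorem}\label{thm:closure}
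The variety $\cT^\circ_{u,v}$ is nonempty, smooth and irreducible of dimension $\ell(u,v)$, and it is dense in $\cT_{u,v}$. Every maximal chain of $[u,v]$ has length $\ell(u,v)$.
\end{theorem}
\begin{proof}
The properties of $\cT^\circ_{u,v}$ itself follow from Proposition~\ref{prop:cone}. Let $[x,y]\subseteq[u,v]$. Since $K^-_{u,y}$ and $K_{u,v}$ are irreducible,
\[
\cT^\circ_{x,y}\subseteq K^-_{u,y}\subseteq\overline{\cT^\circ_{u,y}}\qquad\text{and}\qquad\cT^\circ_{u,y}\subseteq K_{u,v}\subseteq\overline{\cT^\circ_{u,v}}.
\]
Density now follows from Theorem~\ref{thm:strat}. If $y$ covers $x$, then $\cT_{x,y}\setminus U(x)$ is the single point $y$. It is also the zero set of a section of a line bundle on $\cT_{x,y}$, so $\ell(x,y)=1$. As $\ell$ is additive along chains, we are done.
\end{proof}

\subsection{Singularities}
For ordinary Richardson varieties, the following theorem is proved in \cite{KWY} by letting one unipotent group act on the whole flag. Here a different group acts at each edge of the Dynkin diagram, so we first weaken the gluing condition in \eqref{eqn:tree}.

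\begin{theorem}\label{thm:product}
For $w\in[u,v]$ there is a $T$-equivariant isomorphism $\cT_{u,v}\cap U(w)\cong K^-_{u,w}\times K_{w,v}$.
\end{theorem}
\begin{proof}
For an edge $e=\{i,j\}$, let $\Gamma_e=\Delta_i\cup\Delta_j$. By Lemmas~\ref{lem:levi} and~\ref{lem:nodes}, $\cT_{x,y}$ is the subscheme of \eqref{eqn:tree} on which $F_e\in\cR_e^{\Gamma_e}(x,y)$ for all $e$.

\smallskip\noindent\textbf{Coordinates.}
List $\Phi^+$ as $\gamma_1,\dots,\gamma_r$ by weakly increasing height. Put $\beta_m=-w\gamma_m$, with root subgroup $x_m(\CC)$, and put $N_m=\prod_{k\ge m}x_k(\CC)$. These are normal subgroups of $N_1$, and $[N_1,N_m]\subseteq N_{m+1}$. A point of $U_J(w)$ is uniquely of the form $\prod_kx_k(z_{J,k})\cdot w_J$, where the product is over $\gamma_k\in\Sigma_J$ in increasing order of $k$. Commuting past this product shows:
\begin{itemize}
\item[$(\dagger)$] an element of $x_m(c)N_{m+1}$ preserves the coordinates $z_{J,k}$ with $k<m$, and adds $c$ to $z_{J,m}$ if $\gamma_m\in\Sigma_J$.
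\end{itemize}
Note that $z_{J,k}$ vanishes on $B^-_\Gamma w_J$ whenever $\beta_k\in\Phi^+_\Gamma$.

\smallskip\noindent\textbf{A larger scheme.}
Let $Y_e=\overline{B^+_{\Gamma_e}v_e}\cap U_e(w)$. It is stable under $N_1\cap B^+_{\Gamma_e}$. By (R3), a point of $Y_e$ factors uniquely as $nF$, with $n$ in the group described there and $F\in K_e^{\Gamma_e}(w,v)$. For $i\in e$, take $\lambda$ and the homomorphism $b\mapsto\bar b$ as in the proof of Lemma~\ref{lem:levi}, for $\Delta_i\subseteq\Gamma_e$. Since $\lambda$ fixes $F_i$, we can define a morphism $\rho_{e,i}:Y_e\to U_i(w)$ by
\[
\rho_{e,i}(nF)=\bar nF_i=\lim_{t\to0}\lambda(t)\,nF_i.
\]
It satisfies $\rho_{e,i}\circ b=\bar b\circ\rho_{e,i}$ for $b\in N_1\cap B^+_{\Gamma_e}$. On $\cR_e^{\Gamma_e}(u,v)\cap U_e(w)$ it is the usual projection.

Let $\cY_m\subseteq\prod_eY_e$ be the closed subscheme of tuples $(F_e)$ satisfying
\begin{itemize}
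\item[(a)] $\rho_{e,i}(F_e)=\rho_{e',i}(F_{e'})$ whenever $i\in e\cap e'$;
\item[(b)] $z_{e,k}(F_e)=0$ whenever $k<m$, $\gamma_k\in\Sigma_e$ and $\beta_k\in\Phi^+_{\Gamma_e}$.
\end{itemize}
By $(\dagger)$ and induction on $m$, condition (b) says that the factor $n$ of each $F_e$ lies in $N_m$. Thus $\cT_{u,v}\cap U(w)\subseteq\cY_1$ and $\cY_{r+1}=K_{w,v}$.

\smallskip\noindent\textbf{A morphism $\cY_m\to\cY_{m+1}$.}
Consider the edges $e$ with $\beta_m\in\Phi^+_{\Gamma_e}$. Divide them into classes by the equivalence relation generated by sharing a node $i$ with $\beta_m\in\Phi^+_{\Delta_i}$. If such a node lies in $\supp\gamma_m$, then $(\dagger)$ gives
\[
z_{e,m}(F_e)=z_{i,m}(\rho_{e,i}(F_e))\quad\text{on }\cY_m,
\]
and by (a) this function is the same for all $e\ni i$. Each class is a subtree of $I$, and so is $\supp\gamma_m$. Hence all edges of one class that meet $\supp\gamma_m$ give the same function $c=z_{e,m}$ on $\cY_m$. Put $c=0$ if the class has no such edge.

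For each class, apply $x_m(-c)$ to $F_e$ for all edges $e$ in the class. This preserves (a) at each node $i$. Indeed, if $\beta_m\in\Phi^+_{\Delta_i}$, then all edges at $i$ lie in one class. Otherwise $x_m(-c)$ is killed by $b\mapsto\bar b$. By $(\dagger)$, we have defined a $T$-equivariant morphism $\cY_m\to\cY_{m+1}$.

\smallskip\noindent\textbf{Conclusion.}
Composing these maps gives $\phi^+:\cT_{u,v}\cap U(w)\to K_{w,v}$, with $\phi^+(w)=w$. Its differential at $w$ changes the $e$-component of a tangent vector only by vectors with weights in $\Phi^+_{\Gamma_e}$. Using $-\bD$, we get $\phi^-:\cT_{u,v}\cap U(w)\to K^-_{u,w}$, with the same property for $\Phi^-_{\Gamma_e}$. So $(\phi^-,\phi^+)$ is injective on the tangent space at $w$.

A cocharacter positive on $w\Phi^+$ grades all three coordinate rings positively. By the graded Nakayama lemma, $(\phi^-,\phi^+)$ is a closed embedding. Its source has dimension $\ell(u,v)$ by Theorem~\ref{thm:closure}. Its target is integral of dimension $\ell(u,w)+\ell(w,v)=\ell(u,v)$. So it is an isomorphism.
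\end{proof}

We use the criterion of Flenner \cite{Fle} and Watanabe \cite{Wat}. Let $R$ be a finitely generated, positively graded, normal Cohen--Macaulay $\CC$-algebra with rational singularities away from its vertex. If the $a$-invariant of $R$, which is the degree of its Hilbert series, is negative, then $R$ has rational singularities.

\begin{theorem}\label{thm:sing}
The scheme $\cT_{u,v}$ is integral, normal and Cohen--Macaulay, and it has rational singularities.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:strat}, the charts $U(w)$ with $w\in[u,v]$ cover $\cT_{u,v}$. So it is reduced and Cohen--Macaulay by Theorem~\ref{thm:product} and Proposition~\ref{prop:cone}. It is irreducible by Theorem~\ref{thm:closure}.

For the rest we induct on $\ell(u,v)$. If $\ell(u,v)\le1$, then $\cT_{u,v}$ is a point or an irreducible $T$-stable curve in $G/B$, and such a curve is a $\PP^1$. Let $\ell(u,v)\ge2$. A point other than $u$ and $v$ lies either in the smooth open stratum or in a chart $U(w)$ with $u\prec w\prec v$. By Theorem~\ref{thm:product} and induction, $\cT_{u,v}\setminus\{u,v\}$ is normal with rational singularities. Serre's criterion shows that $\cT_{u,v}$ is normal. By Proposition~\ref{prop:cone}(3), the criterion above applies to $K_{u,v}$ and $K^-_{u,v}$, and this handles the two remaining points.
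\end{proof}

\subsection{Topology of intervals}
A \emph{special matching} of a poset is an involution $M$ that matches each element with a neighbor in the Hasse diagram, such that $M(x)<M(y)$ whenever $y$ covers $x$ and $y\ne M(x)$. We use the following theorem of Hultman \cite[Section 4]{Hul}, which rests on work of Reading \cite{Rea}. If an Eulerian poset has a special matching $M$ and $(\hat0,M(\hat1))$ is a PL sphere, then so is $(\hat0,\hat1)$.

\begin{theorem}\label{thm:sphere}
For $u\prec v$, the order complex of $(u,v)$ is a PL sphere of dimension $\ell(u,v)-2$.
\end{theorem}
\begin{proof}
We run the induction of Proposition~\ref{prop:cone} twice. Case I does not change the poset, so we consider Case II. By \eqref{eqn:lift}, $x\mapsto x^*$ is a special matching of $[u,y^*]$ and of its dual, and
\[
[u,y^*]\setminus[u,y]=[u^*,y^*]\setminus[u^*,y].
\]
The first run shows that an interval with more than one element has equally many elements of even and odd rank. For $[u,y^*]$ this follows from the matching. For $[u,y]$ with $u\ne y$, it then follows from the displayed identity and induction. So all intervals are Eulerian.

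In the second run we may assume $u\ne y$, since intervals of rank one give the empty sphere. By induction $(u^*,y^*)$ is a PL sphere, so Hultman's theorem for the dual poset shows that $(u,y^*)$ is one too. The link of its vertex $y$ is $(u,y)$, which is therefore also a PL sphere.
\end{proof}

\section{Comparison with affine Richardson varieties}\label{sec:affine}
By the affine flag variety of a simple group we mean the quotient of the loop group of its simply connected cover by an Iwahori subgroup. It contains the complete finite flag variety as a Schubert variety, so its Richardson varieties include the finite ones.

\begin{theorem}\label{thm:new}
There are a compatible tilt of type $A$ and elements $u\preceq v$ such that $\cT_{u,v}$ is a smooth toric variety that is not isomorphic to a Richardson variety in the affine flag variety of any simple group.
\end{theorem}

Our example is a tower of $\PP^1$-bundles. The size of its torus is not an obstruction, because ordinary Richardson varieties can be toric for a torus much larger than $T$; see \cite{ELPSW,GKS}. We make no attempt to find a small example.

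\subsection{The construction}
Let $m=17^2$, and let $\sigma\in S_m$ reverse each of the $17$ consecutive blocks of size $17$. Its monotone subsequences have length at most $17$. By the Erd\H os--Szekeres theorem, any $35$ indices contain three on which $\sigma$ increases and three on which it decreases.

Given planes $V_1,\dots,V_m$, let $\cB(V_1,\dots,V_m)$ be the variety of complete flags in $V=\bigoplus V_a$ such that, for $1\le k\le m$:
\begin{itemize}
\item $F_k$ is a sum of one line from each of $V_1,\dots,V_{k-1}$ and $V_k\oplus\dots\oplus V_m$;
\item $F_{2m-k}$ is a sum of one hyperplane from each of $V_{\sigma(1)},\dots,V_{\sigma(k-1)}$ and $V_{\sigma(k)}\oplus\dots\oplus V_{\sigma(m)}$.
\end{itemize}
To build such a flag, choose the $m$ lines of $F_m$, then the \emph{lower steps} $F_{m-1},\dots,F_1$, and then the \emph{upper steps} $F_{m+1},\dots,F_{2m-1}$. Each lower or upper step is the choice of a point in the projectivization of a sum of two lines already determined.

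Now let $E_1,\dots,E_m$ be copies of $(\CC^2)^m$. A point of $X$ consists of the following data.
\begin{itemize}
\item A flag $F^a\in\cB(\CC^2,\dots,\CC^2)$ in each $E_a$. Put $P_a=F^a_2$ and $Q_a=E_a/F^a_{2m-2}$.
\item A flag $F'\in\cB(P_1,\dots,P_m)$ with $F'_m=\bigoplus_aF_1^a$.
\item A flag $F''\in\cB(Q_1,\dots,Q_m)$ with $F''_m=\bigoplus_aF^a_{2m-1}/F^a_{2m-2}$.
\end{itemize}
Thus $X$ is an iterated projectivization of sums of two line bundles. It is a smooth projective toric variety whose polytope is combinatorially a cube.

These data assemble into a complete flag in $\bigoplus E_a=\CC^n$, where $n=2m^2$. Begin with $F'$, then enlarge $F^a_2$ step by step to $F^a_{2m-2}$ for one $a$ at a time, and end with the preimage of $F''$. This embeds $X$ in $\Fl_n$. Its image is defined by requiring each subspace of the flag to split, with prescribed dimensions, along a prescribed partition of the coordinates.

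Order each block by concatenating its summands in the order in which they are written above. Inside $E_a$, use the order $1,\dots,m$ of the planes for the steps of $F'$, and the order $\sigma$ for the steps of $F''$. Consecutive $\pi$-systems are then nested, so we obtain a flat tilt. By Lemma~\ref{lem:strat}, $X$ is a finite union of varieties $\cT_{u,v}$. Being irreducible, it is one of them.

\subsection{Proof of Theorem~\ref{thm:new}}
Suppose that $X$ is isomorphic to an affine Richardson variety $\cR_{x,y}$. Let $\widehat W$ be the affine Weyl group, with length function $\ell$, let $\delta$ be the null root, and let $\widehat T$ be the maximal torus extended by loop rotation. The dense torus of $X$ is a maximal torus of its automorphism group. After changing the isomorphism, we may assume that $\widehat T$ acts through it, as $T$ does. Let $\Lambda$ be its character lattice. For $\epsilon\in\Lambda$, write $\bar\epsilon$ and $\hat\epsilon$ for the restrictions to $T$ and $\widehat T$.

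The \emph{label} of an edge of the cube at an endpoint is the negative of its tangent weight there. The labels at a vertex form a basis of $\Lambda$. An edge with label $\epsilon$ at $w\in\widehat W$ is a $\widehat T$-stable curve. So $\hat\epsilon$ is a real root, the other endpoint is $s_{\hat\epsilon}w$, and $w^{-1}\hat\epsilon>0$. The edge goes up in Bruhat order exactly when $\hat\epsilon>0$. Likewise $\bar\epsilon$ is a root of $\mathrm{SL}_n$, and the two endpoints, viewed as permutations, differ by $s_{\bar\epsilon}$.

\smallskip\noindent\textbf{Step 1: parallel edges have the same direction, and all edges are covers.}
The edges are directed by a linear functional on the polytope. The face spanned by the downward edges at $w$ is the closure of the Bia\l ynicki-Birula cell of $w$. This closure is $\cR_{x,w}$, which is irreducible of dimension $\ell(w)-\ell(x)$ \cite{Kum}. If opposite sides of a square had opposite directions, the square would contain an increasing path $w_1<w_2<w_3<w_4$. The face attached to $w_3$ would contain the opposite corner $w_1$, and hence $w_4$, which is impossible. So parallel edges agree. The number of downward edges therefore changes by one along each edge, and so does the length.

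\smallskip\noindent\textbf{Step 2: after scaling, $(\hat\epsilon,\hat\epsilon')=(\bar\epsilon,\bar\epsilon')$ on $\Lambda$.}
Let $\epsilon,\epsilon'$ be labels at one vertex, with $\epsilon$ belonging to an earlier stage of the tower. The other two sides of the square they span have labels $\epsilon$ and $\epsilon'-c\epsilon$, for an integer $c$. Computing the opposite vertex in two ways gives $s_{\hat\epsilon'-c\hat\epsilon}=s_{\hat\epsilon}s_{\hat\epsilon'}s_{\hat\epsilon}$. The same holds in $S_n$. Hence
\[
\langle\hat\epsilon',\hat\epsilon^\vee\rangle=c=\langle\bar\epsilon',\bar\epsilon^\vee\rangle.
\]
It remains to show that the roots $\hat\epsilon$ at this vertex have equal length.

The roots $\bar\epsilon$ are the edges of a graph on $[n]$. Each copy of $\cB$ contributes two trees, from its lower and upper steps, joined by a perfect matching. Such a graph is $2$-connected. The graphs of $F'$ and $F''$ share an edge with that of each $F^a$, so the whole graph is $2$-connected. Thus any two edges lie on a common cycle. On a cycle of length $k$, choose signs so that the roots $\bar\epsilon$ sum to zero, and normalize the corresponding roots $\hat\epsilon$ to unit vectors. Nonconsecutive vectors are orthogonal. Consecutive ones have inner product at most $-1/2$, with equality only if the roots have equal length. The sum of the $k$ vectors has nonnegative norm, because the affine form is positive semidefinite. So equality holds throughout.

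In particular, $\bar\epsilon=0$ implies $\hat\epsilon\in\mathbb Z\delta$.

\smallskip\noindent\textbf{Step 3: intervals attached to $\cB$.}
Put $h(\epsilon)=\hgt(\hat\epsilon)/\hgt(\delta)$. Consider a copy of $\cB$ with fixed planes $V_a$. It will be either the quotient of $X$ recording one flag $F^b$, or a face of $X$ on which $F'$ or $F''$ varies. Let $a^+,a^-$ be the coordinate lines of $V_a$. The torus acts on the lower steps through characters $\xi_{a^\pm}$ of these lines, and on the upper steps through characters $\xi'_{a^\pm}$. We normalize $\xi_{1^+}=\xi'_{1^+}=0$. The two actions agree on $F_m$, so we can write
\[
\epsilon_a=\xi_{a^+}-\xi_{a^-}=\xi'_{a^+}-\xi'_{a^-},\qquad\kappa_a=\xi'_{a^\pm}-\xi_{a^\pm}.
\]
Since $\bar\kappa_a=0$, we have $\hat\kappa_a=k_a\delta$ with $k_a\in\mathbb Z$. Let $D_a\subset\mathbb R$ be the interval with endpoints $h(\xi_{a^\pm})$. We call its length $|h(\epsilon_a)|>0$ the \emph{width} of $V_a$.

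The lower step $F_a$ has an edge from each coordinate line of $V_a$ to each coordinate line of $V_b$, for $b>a$, and all these edges are parallel. By Step 1, $D_a$ lies strictly to the left, or strictly to the right, of all $D_b$ with $b>a$. The same holds for the intervals $D_a+k_a$ in the order $\sigma$. Recording these two sides divides the indices into four classes. Within a class, the position of $D_a$ is monotone in $a$, and that of $D_a+k_a$ is monotone in $\sigma^{-1}(a)=\sigma(a)$. By the choice of $\sigma$, any set of more than $4\cdot34=136$ indices contains $a,b,c$ with
\begin{equation}\label{eqn:reverse}
D_a<D_b<D_c\qquad\text{and}\qquad D_c+k_c<D_b+k_b<D_a+k_a.
\end{equation}
These inequalities force $k_a>k_b>k_c$.

\smallskip\noindent\textbf{Step 4: many wide planes.}
Apply Step 3 to the quotient recording $F^i$. As $k_a-k_c\ge2$ in \eqref{eqn:reverse}, the diameters of $\bigcup D_a$ and $\bigcup(D_a+k_a)$ have sum greater than $2$. Since $D_1$ is outermost, the first diameter is the width of $P_i=F_2^i$ at some fixed flag. In the same way, the second is the width of $Q_i$ at some fixed flag. So for each $i$, one of $P_i$ and $Q_i$ can be given width greater than $1$.

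The same alternative holds for at least $145$ values of $i$. Fixing the flags accordingly, we obtain a face $\cB(V_1,\dots,V_m)$ of $X$ in which at least $145$ planes have width greater than $1$. By Step 3 for this face, there are $a,b$ with $k_b>k_a$ and $|h(\epsilon_b)|>1$.

\smallskip\noindent\textbf{Step 5: an edge that is not a cover.}
In this face choose vertices $w,w'$ with $F_m=\bigoplus_c c^+$, as follows. At $w$, the line $F_1$ is $a^+$ and the hyperplane $F_{2m-1}$ omits $a^-$. At $w'$ the same holds with $b$ in place of $a$. Join $w$ to $w'$ by a path that changes only lower and upper steps. Its labels lie in the lattice $\Lambda'$ spanned by all $\xi_{c^+}-\xi_{d^+}$ and $\xi'_{c^-}-\xi'_{d^-}$. The map $\epsilon\mapsto\bar\epsilon$ is injective on $\Lambda'$.

By Step 2, the reflections in these labels act on $\Lambda$, compatibly with both restrictions. Let $g$ be their product along the path, so that $w'=gw$. In $S_n$, this product carries $a^\pm$ to $b^\pm$. Hence $g^{-1}\epsilon_b$ is the unique element of $\epsilon_b+\Lambda'$ restricting to $\bar\epsilon_a$, namely
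\[
g^{-1}\epsilon_b=\epsilon_b+(\xi_{a^+}-\xi_{b^+})+(\xi'_{b^-}-\xi'_{a^-})=\epsilon_a+\kappa_b-\kappa_a.
\]
So the root $\gamma=w'^{-1}\hat\epsilon_b$ equals $w^{-1}\hat\epsilon_a+(k_b-k_a)\delta$. As $w^{-1}\hat\epsilon_a>0$, the root $\gamma-\delta$ is positive.

Let $z$ be the lower endpoint of the edge with label $\epsilon_b$ at $w'$, and put $\beta=z\gamma=\pm\hat\epsilon_b$. Then $\beta>0$, and $\beta-\delta$ is a positive root because $|h(\epsilon_b)|>1$. We have
\[
\ell(s_\beta z)-\ell(z)=\sum_{\tau>0,\ s_\beta\tau<0}\operatorname{sign}(z^{-1}\tau).
\]
The root $\tau=\beta$ contributes $1$. The others form pairs $\{\tau,-s_\beta\tau\}$ whose sum is a positive multiple of $\beta$, so each pair contributes at least $0$. The pair $\{\beta-\delta,\beta+\delta\}$ contributes $2$. Thus the length increases by at least $3$ along this edge, contradicting Step 1.\qed

\end{document}
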